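\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{FOUR DIMENSIONAL ELASTICITY AND THE LIGHT CONE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All the elastic media whose equilibrium equations have one light cone, common to every polarization, are determined. No symmetry and no smallness of the strain are assumed. Up to null Lagrangians the energy is either the volume of the graph of the deformation in a flat space, or a quadratic energy written in other variables. In the isotropic case exactly one family allows a Lorentzian cone, and its metric is the strain tensor plus a constant multiple of the Euclidean metric. The isotropic media in which only the transverse waves share a cone are classified too, and they include solids with any positive bulk and shear moduli. In both classes a purely uniaxial traction produces the Minkowski metric with a real displacement. Finally some exact curved solutions are compared with general relativity.
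\end{abstract}

\section{Introduction}

Tartaglia \cite{T} proposed to regard space-time as a four-dimensional Euclidean solid, in which time is the direction of an applied stress. He obtained the Minkowski metric from Hooke's law. His construction has three weak points, which he pointed out himself: the displacement is complex, the theory is linear, and the equations do not determine the metric. The later strained state theory \cite{TR} treats the metric as an independent field, with the Einstein--Hilbert term added to an elastic energy.

There is another way to obtain time from a Euclidean theory, which is to let the field equations become hyperbolic. Girelli, Liberati and Sindoni \cite{GLS} did so with several scalar fields. They got a common metric by giving the fields the same Lagrangian and the same background, and Lorentz invariance fails in their model at third order. Mukohyama and Uzan \cite{MU} use a clock field, whose couplings are tuned to give the Minkowski actions (see also \cite{FMC}). The difficulty in this approach is that different waves generally see different cones \cite{BLV}.

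The question I consider here is therefore the following: which media have one cone for all their waves, whatever the state of strain?

For Lorentz invariant electrodynamics the analogous question was studied by Boillat and Pleba\'nski \cite{BP} and leads to the Born--Infeld theory. For several scalar fields it is known that the Dirac--Born--Infeld (brane) action gives a common speed to all perturbations \cite{LRST,AMK}. Arroja \cite{Ar} remarked that the converse had not been proved. Those works consider homogeneous cosmological backgrounds. The uniqueness results for the brane action that I know of \cite{soft} assume Lorentz invariance and start from other requirements. In elasticity the nearest result is John's characterization of the Hadamard materials \cite{John}, whose two shear waves have a common speed.

In what follows I shall prove the converse, for a cone shared on an open set of backgrounds and with no symmetry assumption (Theorem 1). I shall then classify the isotropic media in which only the transverse waves share the cone (Theorem 2). To my knowledge both results are new. They remove the three weak points of \cite{T}, and they make the relation between metric and strain a consequence instead of a postulate. They do not yield Einstein's equations.

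\section{Short review of finite elasticity}

\subsection{\it Strain}

Let $x^i$ be Cartesian coordinates in the unstrained $n$-dimensional medium, and let the point $x$ be moved to $\varphi(x)$. Put
\[
F^a_i=\varphi^a_{,i},\qquad C=F^TF=1+u,\qquad J=\det F .
\]
Here $u$ is the strain tensor, normalized as in \cite{T}. The square roots $s_i$ of the eigenvalues of $C$ are the principal stretches. The metric of \cite{T} is $C$ itself, which has no negative eigenvalue when $\varphi$ is real.

For the general theorem I allow $\varphi$ to have any number $m$ of components, so that $F$ is an $m\times n$ matrix.

\subsection{\it Stress}

The medium is defined by a smooth energy density $W(F)$ on a connected open set $\Omega$ of matrices. It is \emph{isotropic} if $m=n$, $J>0$, and both $\Omega$ and $W$ are invariant under $F\to RFR'$ for all rotations $R,R'$. The principal stresses are then
\[
\sigma_i=t_i/J,\qquad t_i=s_i\,\partial W/\partial s_i .
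\]

\section{Equilibrium conditions}

Without body forces equilibrium requires
\begin{equation}\label{eq}
\left(\frac{\partial W}{\partial F^a_i}\right)_{,i}
=\frac{\partial^2W}{\partial F^a_i\partial F^b_j}\,\varphi^b_{,ij}=0 .
\end{equation}
Replacing $\varphi^b_{,ij}$ by $\xi_i\xi_j$ gives the acoustic tensor $Q_{ab}(\xi)$. A wave with covector $\xi$ and polarization $\eta$ can propagate when $Q(\xi)\eta=0$. Let $D_{\xi\eta}$, or simply $D$, be the derivative with respect to $F$ along the matrix $\eta\xi^T$. Then
\[
D^2W=\eta^TQ(\xi)\eta .
\]

The energies with $Q\equiv0$ are the \emph{null Lagrangians}. They are the linear combinations of a constant and of the minors of $F$ \cite{BCO}. Indeed, $Q\equiv0$ makes every higher derivative of $W$ totally antisymmetric in each of its two sets of indices, so $W$ is a polynomial made of minors.

I shall say that a state has a \emph{single light cone} if $\det Q\not\equiv0$ and every polarization propagates along the null cone of one Lorentzian form $g(\xi)=g^{ij}\xi_i\xi_j$. Each entry of $Q$ is then a quadratic form vanishing on that cone, hence a multiple of $g$. So
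\begin{equation}\label{cone}
D^2W=g(\xi)\,h(\eta),\qquad \det g\neq0,\quad\det h\neq0,
\end{equation}
where $h(\eta)=h_{ab}\eta^a\eta^b$. Equation (\ref{eq}) reduces to
\begin{equation}\label{wave}
g^{ij}(F)\,\varphi^a_{,ij}=0 .
\end{equation}
An observer who explores the medium with its own waves will take $g^{-1}$, up to a factor, as the metric of space-time.

\section{Media with a single cone}

\subsection{\it The result}

Give the space of the pairs $(x,\varphi)$ a constant symmetric form
\[
M=\begin{pmatrix}M_0&M_1^T\\ M_1&M_2\end{pmatrix}.
\]
On the graph of $\varphi$ it induces the metric
\begin{equation}\label{G}
G=M_0+M_1^TF+F^TM_1+F^TM_2F .
\end{equation}

\begin{theorem}
Let $n\ge3$ and $m\ge2$. Suppose that (\ref{cone}) holds at every point of $\Omega$, with $g$ and $h$ of any signature. Then there is a constant $M$, unique up to a factor, such that $G$ is invertible and proportional to $g^{-1}$ throughout $\Omega$. Up to a null Lagrangian one of the following holds.

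{\rm(I)} $M$ is invertible and $W=k\sqrt{|\det G|}$, with a constant $k\ne0$.

{\rm(II)} $M$ has rank $n$ and
\[
W=\tfrac12\sqrt{|\det G|}\;G^{ij}H_{ab}\,\psi^a_{,i}\psi^b_{,j}.
\]
Here $H$ is constant, symmetric and invertible, and the $\psi^a$ are $m$ linear functions of $(x,\varphi)$ that are independent on the kernel of $M$.

Conversely, all these energies satisfy (\ref{cone}).
\end{theorem}

The hypothesis $m\geq2$ is necessary, since for $m=1$ every $W$ with invertible Hessian satisfies (\ref{cone}).

Some identities for (\ref{G}) will be needed. Where $G$ is invertible put
\[
g=G^{-1},\quad L=\sqrt{|\det G|},\quad Y=M_1^T+F^TM_2,
\]
\[
\Gamma=-gY,\quad N=M_2-Y^TgY .
\]
The form $M$ is congruent to $G\oplus N$, so its rank is $n+\operatorname{rank}N$. Let $d$ be the exterior derivative in the space of the matrices $F$. From $dG=Y\,dF+dF^TY^T$ and $dY=dF^TM_2$ one gets
\begin{gather}
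dg=\Gamma\,dF\,g+g\,dF^T\Gamma^T,\qquad d\log L=-\tr(\Gamma\,dF),\label{id1}\\
dN=N\,dF\,\Gamma+\Gamma^TdF^TN .\label{id2}
\end{gather}
In particular $DL=L\,\xi^TgY\eta$. When this is differentiated again, the terms in $(\xi^TgY\eta)^2$ cancel and
\begin{equation}\label{D2L}
D^2L=L\,g(\xi)\,N(\eta).
\end{equation}

\subsection{\it Proof}

I work first in a small ball. There $g$ and $h$ can be chosen smooth, by taking $g(\xi)=\eta_0^TQ(\xi)\eta_0$ for a suitable fixed $\eta_0$. The method is to close an overdetermined system by differentiation, as is done for metrizability problems \cite{CSS}.

\medskip\noindent\emph{Step 1: the derivatives of $g$ and $h$.} For fixed $\xi$ the expression
\[
\Theta(\zeta,\eta,\eta')=D_{\xi\zeta}D_{\xi\eta}D_{\xi\eta'}W=D_{\xi\zeta}\left[g(\xi)h(\eta,\eta')\right]
\]
is totally symmetric. At a given state take $\zeta$ with $h(\zeta)\ne0$. Since $m\ge2$ there is an $\eta$ with $h(\eta)\neq0$ and $h(\eta,\zeta)=0$. The equality $\Theta(\zeta,\eta,\eta)=\Theta(\eta,\eta,\zeta)$ reads
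\[
h(\eta)\,D_{\xi\zeta}g(\xi)=g(\xi)\left[D_{\xi\eta}h(\eta,\zeta)-D_{\xi\zeta}h(\eta)\right].
\]
The bracket is linear in $\xi$, and such $\zeta$'s span $\mathbb R^m$. Hence there is a bilinear $\alpha$ with $D_{\xi\eta}g(\xi)=\alpha(\xi,\eta)g(\xi)$. Exchanging the roles of $\xi$ and $\eta$ gives likewise $D_{\xi\eta}h(\eta)=\beta(\xi,\eta)h(\eta)$.

Define $\gamma=(\alpha+\beta)/3$, and the matrix $\Gamma$ by $\gamma(\xi,\eta)=\xi^T\Gamma\eta$. Then $\Theta(\eta,\eta,\eta)=3\gamma(\xi,\eta)g(\xi)h(\eta)$. Polarizing in $\eta$ and dividing by $g(\xi)$ we find
\[
D_{\xi\zeta}h(\eta,\eta')=(\gamma-\alpha)(\xi,\zeta)\,h(\eta,\eta')
+\gamma(\xi,\eta)h(\zeta,\eta')+\gamma(\xi,\eta')h(\zeta,\eta).
\]
The same formula holds for $g$, with $\beta$ in place of $\alpha$. Regard $\alpha,\beta,\gamma$ as one-forms, so that $\gamma=\tr(\Gamma\,dF)$, and put $\nu=\gamma-\beta$. The two formulae become
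\begin{align}
dg&=\nu\,g+\Gamma\,dF\,g+g\,dF^T\Gamma^T,\label{dg}\\
dh&=-(\gamma+\nu)\,h+h\,dF\,\Gamma+\Gamma^TdF^Th .\label{dh}
\end{align}

\medskip\noindent\emph{Step 2: integrability of (\ref{dg}).} Put $P=d\Gamma-\Gamma\,dF\,\Gamma$. The exterior derivative of (\ref{dg}) is
\[
d\nu\;g+P\wedge dF\,g+(P\wedge dF\,g)^T=0 .
\]
Contracting twice with $\xi$,
\begin{equation}\label{int}
g(\xi)\,d\nu+2\,(\xi^TP)_a\wedge(dF\,g\xi)^a=0 .
\end{equation}
Take a $g$-orthogonal basis $\xi^{(1)},\dots,\xi^{(n)}$ and put $v_r=g\xi^{(r)}$. The matrices that annihilate all the $v_r$ but one span the space of $m\times n$ matrices. Since $n\ge3$, any two of them annihilate a common $v_r$. On such a pair the second term of (\ref{int}) vanishes for $\xi=\xi^{(r)}$. Therefore $d\nu=0$.

Write $\nu=d\varsigma$ and replace $(g,h)$ by $(e^{-\varsigma}g,e^{\varsigma}h)$. This leaves $\Gamma$ unchanged and makes $\nu=0$.

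For $\xi\ne0$ the $m$ one-forms $(dF\,g\xi)^a$ are independent. Cartan's lemma applied to (\ref{int}) gives $\xi^TP=(dF\,g\xi)^Tq(\xi)$, with $q(\xi)$ a symmetric matrix. The left side is linear in $\xi$. Comparing $\xi$, $\xi'$ and $\xi+\xi'$ for independent $\xi,\xi'$ shows that $q$ does not depend on $\xi$. Thus
\begin{equation}\label{P}
P=g\,dF^Tq .
\end{equation}

\medskip\noindent\emph{Step 3: the form $M$.} Define $G=g^{-1}$ and $Y=-G\Gamma$. Equations (\ref{dg}) and (\ref{P}) become
\[
dG=Y\,dF+dF^TY^T,\qquad dY=dF^TM_2,\qquad M_2\equiv Y^TgY-q .
\]
Now $d(dY)=0$ says that $dF^a_i\wedge d(M_2)_{ab}=0$ for every $i$ and $b$. By Cartan's lemma each $d(M_2)_{ab}$ is a combination of the entries of the $i$-th column of $dF$. This holds for every $i$, so $dM_2=0$.

Two integrations give $Y=M_1^T+F^TM_2$ and then (\ref{G}). The identities (\ref{id1})--(\ref{D2L}) therefore apply, and $q=-N$.

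\medskip\noindent\emph{Step 4: integrability of (\ref{dh}).} By (\ref{id1}) and (\ref{dh}) the matrix $\hat h=h/L$ satisfies the same equation as $N$:
\begin{equation}\label{hat}
d\hat h=\hat h\,\omega+\omega^T\hat h,\qquad \omega=dF\,\Gamma .
\end{equation}
We have
\[
d\omega+\omega\wedge\omega=-dF\wedge P=ZN,\qquad Z\equiv dF\wedge g\,dF^T=-Z^T .
\]
So the exterior derivative of (\ref{hat}) is $\hat hZN=NZ\hat h$. With $\Lambda=\hat h^{-1}N$ this is $Z\Lambda^T=\Lambda Z$.

On the pair of matrices $(\eta\xi^T,\zeta\xi^T)$ the value of $Z$ is $g(\xi)(\eta\zeta^T-\zeta\eta^T)$. It follows that the symmetric products $\eta\odot\Lambda\zeta$ and $\zeta\odot\Lambda\eta$ are equal. Take $\eta$ and $\zeta$ independent and view both sides as products of linear polynomials. Unique factorization gives $\Lambda\eta=c\eta$ and $\Lambda\zeta=c\zeta$ with the same $c$. Hence $N=c\hat h$. Comparing (\ref{id2}) with (\ref{hat}) shows that $c$ is constant.

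\medskip\noindent\emph{Step 5: the energy.} If $c\ne0$, then $N$ and $M$ are invertible. By (\ref{D2L}), $D^2(W-L/c)=0$. This is case (I).

If $c=0$, then $M$ has rank $n$. It is therefore a nondegenerate form $S$ in $n$ linear functions $y=Ux+U'\varphi$. Complete these to a coordinate system with $\psi=Vx+V'\varphi$, and put
\[
X=U+U'F,\qquad \tilde F=(V+V'F)X^{-1},\qquad T=V'-\tilde FU' .
\]
Then $G=X^TSX$, so $X$ is invertible. So is $T$, which is the Schur complement of $X$ in an invertible matrix. Moreover
\[
\Gamma=-X^{-1}U',\qquad d\tilde F=T\,dF\,X^{-1},\qquad dT=T\omega .
\]
By (\ref{hat}) it follows that $\hat h=T^THT$ with $H$ constant.

The energy of case (II) is $W_0=\frac12L\tr(S^{-1}\tilde F^TH\tilde F)$. Put $\kappa=\xi^TX^{-1}U'\eta$. Along the line $F+t\eta\xi^T$ one has
\[
L\to(1+t\kappa)L,\qquad \tilde F\to\tilde F+\frac{t}{1+t\kappa}\,T\eta\,\xi^TX^{-1}.
\]
Thus $W_0$ is an affine function of $t$ plus $\frac12t^2(1+t\kappa)^{-1}L\,g(\xi)H(T\eta)$. Hence $D^2W_0=g(\xi)h(\eta)=D^2W$, which is case (II). This computation and (\ref{D2L}) also prove the converse.

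\medskip\noindent\emph{Step 6: uniqueness.} Suppose two forms $M,M'$ give $G'=fG$ on an open set. Subtract the two versions of (\ref{id1}), evaluate on $\eta\xi'^T$, and contract twice with $\xi$:
\[
g(\xi)\,D_{\xi'\eta}\log|f|=2\,g(\xi,\xi')\;\xi^T(\Gamma-\Gamma')\eta .
\]
Choosing $\xi,\xi'$ orthogonal and not null gives $df=0$. Since the polynomial $G$ determines $M$, we get $M'=fM$.

So one $M$ serves on all of the connected set $\Omega$. Once $M$ and $\psi$ are fixed, $k$ or $H$ and the coefficients of the null Lagrangian are locally constant, hence constant. This completes the proof.

\subsection{\it Isotropic media}

By uniqueness, a symmetry of $W$ multiplies $M$ by a number. A compact connected group has no nontrivial real characters, so an isotropic $W$ has an invariant $M$. This means that $M_1=0$ and that $M_0,M_2$ are multiples of the identity.

Averaging over the rotations makes $H$ a multiple of the identity, and reduces the null Lagrangian to a constant plus $bJ$. Up to these two terms, \emph{the isotropic media satisfying (\ref{cone}) are exactly the following three}:
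\begin{equation}\label{three}
\begin{array}{ll}
W=kL_z,\quad L_z\equiv\sqrt{|\det(C-z)|}, & G=C-z\quad(z\neq0);\\[2pt]
W=k\tr C, & G=1;\\[2pt]
W=kJ\tr C^{-1}, & G=C .
\end{array}
\end{equation}

The metric of \cite{T} belongs to the third medium and is never Lorentzian. Only the first medium, with $z>0$, can have a real light cone. Its metric is $(1-z)+u$, and the null directions are the fibres whose stretch is exactly $\sqrt z$.

For this medium the equilibrium condition is an equation for the metric. For any $W$ one has the identity
\[
\left(W\delta^i_j-F^a_j\frac{\partial W}{\partial F^a_i}\right)_{,i}=-F^a_j\left(\frac{\partial W}{\partial F^a_i}\right)_{,i}.
\]
For $W=L_z$ the bracket on the left is $-zL_zG^{ij}$. So (\ref{eq}) is equivalent to
\begin{equation}\label{harm}
\left(\sqrt{|\det G|}\,G^{ij}\right)_{,i}=0 .
\end{equation}
For $z\neq1$ its linearization about $C=1$ is $u_{ij,i}=\frac12u_{ii,j}$. This is the equation of \cite{T} when the bulk and shear moduli satisfy $K-2\mu/n=-\mu$. In the form (\ref{wave}) it is a determined system of quasilinear wave equations, with a locally well posed Cauchy problem \cite{HKM}.

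The same argument settles the Lorentz invariant case, because the connected Lorentz group has no nontrivial real characters either. Suppose that $\Omega$ contains $F=0$. Then $M_1=0$, $M_0$ is a nonzero multiple of the Minkowski metric, and $M_2=N(0)$ is either invertible or zero. \emph{Up to null Lagrangians, the only such Lagrangians with a single cone are the multi-field Dirac--Born--Infeld one and the quadratic one.} If $W$ depends also on $x$ and $\varphi$, all the statements hold at each value of these variables.

\section{Media with a cone for the transverse waves}

In an unstrained, stress-free isotropic solid
\begin{equation}\label{lame}
D^2W=\mu|\xi|^2|\eta|^2+\left(K+\mu-2\mu/n\right)(\xi\cdot\eta)^2 .
\end{equation}
Condition (\ref{cone}) then forces $K=-(1-2/n)\mu$. This conflicts with the assumption $K,\mu>0$ of \cite{T}. It is therefore natural to allow one polarization to leave the cone. I call the other $n-1$ transverse.

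\begin{theorem}
Let $n\ge4$, and let $W$ be isotropic on an open set of states with distinct principal stretches. Suppose that in each state $\det Q\not\equiv0$, and that $Q$ has rank at most one on the null cone of some Lorentzian form $g$. Then $g^{-1}$ is proportional to $C-z$, with a smooth $z(F)>0$.

Near each point of an open dense subset, $W$ is either a medium $kL_z+bJ+e$ with constant coefficients, or an envelope of such media:
\begin{gather*}
W(F)=\Phi(F,\theta(F)),\qquad \partial_\theta\Phi(F,\theta(F))=0,\\
\Phi(F,\theta)=k(\theta)L_{z(\theta)}(F)+b(\theta)J+e(\theta).
\end{gather*}
Conversely, for every smooth envelope of this kind $Q$ has rank at most one on the cone.
\end{theorem}

\noindent\emph{Step 1: $g$ is diagonal.} At $F=\operatorname{diag}(s_i)$ the acoustic tensor of an isotropic solid has the form \cite{Og}
\[
Q_{ii}=\sum_jA_{ij}\xi_j^2,\qquad Q_{ij}=A'_{ij}\xi_i\xi_j,\qquad
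A_{ij}=\frac{t_i-t_j}{s_i^2-s_j^2}\qquad(i\ne j),
\]
with $A_{ii}=\partial^2W/\partial s_i^2$. Repeated indices are not summed in this section.

The determinant of $Q$ vanishes to order $n-1$ on the cone, so it is divisible by $g^{n-1}$. Its degree is $2n<4(n-1)$, so $g$ is unique up to a factor. A reflection $\xi_i\to-\xi_i$ preserves the rank of $Q$, and therefore sends $g$ to $\pm g$. The signature excludes the minus sign. Hence $g=\sum g_i\xi_i^2$.

\medskip\noindent\emph{Step 2: the shear moduli.} Put
\[
y_j=g_j\xi_j^2,\qquad a_{ij}=\frac{A_{ij}}{g_ig_j}=a_{ji},\qquad \ell_i=\sum_ja_{ij}y_j .
\]
The cone covers an open part of the hyperplane $\sum y_j=0$. The vanishing of the principal $2\times2$ minors of $Q$ says that, on this hyperplane, $\ell_i\ell_j$ is a constant multiple of $y_iy_j$.

Call $i$ \emph{regular} if $\ell_i$ is a multiple, possibly zero, of $y_i$ on the hyperplane. This means that $a_{ij}$ has the same value for all $j\ne i$. If $\ell_i$ and $\ell_j$ are both nonzero, they are proportional to $y_i$ and $y_j$ in some order. So if three or more of the $\ell$'s are nonzero, every index is regular. In any case at most two indices are not regular.

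Since $n\ge4$ there are two regular indices $j,j'$. With $\kappa=a_{jj'}$ we get, for all $i$,
\begin{equation}\label{tt}
t_i-t_j=\kappa\,g_ig_j(s_i^2-s_j^2),
\end{equation}
and the same with $j'$ in place of $j$.

Suppose $\kappa=0$. Then all the $t_i$ are equal, and $Q_{il}=R_{il}\xi_i\xi_l$ with a fixed matrix $R$. This matrix would have rank at most one, so that $\det Q\equiv0$. Hence $\kappa\ne0$.

Adding (\ref{tt}) around the triangle $i,j,j'$ shows that the three points $(s^2,1/g)$ are collinear. So $1/g_i$ is an affine function of $s_i^2$. It takes both signs, and after rescaling $g$ we have $g_i=1/(s_i^2-z)$ with $z>0$. Then (\ref{tt}) gives
\begin{equation}\label{ti}
t_i=t-\kappa g_i
\end{equation}
for some $t$. The ratio $(t_1-t_2)/(t_1-t_3)$ is a nonconstant M\"obius function of $z$. Therefore $z$, and then $\kappa$ and $t$, are smooth functions of the stretches.

\medskip\noindent\emph{Step 3: the envelope.} We have $s_i\,\partial L_z/\partial s_i=L_z(1+zg_i)$. So (\ref{ti}) is equivalent to
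\[
dW=k\,dL_z+b\,dJ,\qquad k=-\frac{\kappa}{zL_z}\neq0,\qquad b=\frac{t-kL_z}{J},
\]
where $dL_z$ is taken at fixed $z$. Differentiate again, writing $L_z'=\partial_zL_z$. The Hessian of $W$ is $k$ times that of $L_z$, plus $b$ times that of $J$, plus
\[
R=dk\otimes dL_z+k\,dz\otimes dL'_z+db\otimes dJ=\sum R_{il}\,ds_i\otimes ds_l .
\]
On the cone the first two terms do not contribute to $Q$. Since $Ds_i=\xi_i\eta_i$, we are left with $Q_{il}=R_{il}\xi_i\xi_l$. So $R$ has rank at most one.

In the variables $\log s_i$, the forms $dJ,dL_z,dL_z'$ span the same space as the vectors $(1),(g_i),(g_i^2)$. These are independent, because the $g_i$ are distinct. Hence the map $F\mapsto(k,z,b)$ has the same rank as $R$. This rank is locally constant on an open dense set.

Where it is zero, $k,z,b$ are constant and we have the first alternative. Where it is one, they are functions of a single $\theta(F)$ with $d\theta\neq0$. Then $e=W-kL_z-bJ$ satisfies
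\[
de=-\left(k_\theta L_z+kz_\theta L_z'+b_\theta J\right)d\theta .
\]
So $e$ is a function of $\theta$, and $\partial_\theta\Phi=0$.

Conversely, the Hessian of an envelope differs from that of $\Phi$ at fixed $\theta$ by the tensor $d\theta\otimes d(\partial_\theta\Phi)$. This adds to $Q$ a matrix of rank at most one. The proof is complete.

\section{Uniaxial stress}

From now on $n=m=4$ and $0<z<1$. Consider the media
\[
W=f(\Delta)+bJ,\qquad \Delta=\det(C-z).
\]
For $L_z$ one has $N=-z(FF^T-z)^{-1}$. So (\ref{D2L}) and the chain rule give, at $F=\operatorname{diag}(s_i)$ with $\Delta\ne0$,
\begin{gather}
D^2W=-2z\Delta f'\Big(\sum g_i\xi_i^2\Big)\Big(\sum g_i\eta_i^2\Big)
+\left(2\Delta f'+4\Delta^2f''\right)\Big(\sum s_ig_i\xi_i\eta_i\Big)^2,\label{Qf}\\
\sigma_i=b+2\Delta f's_i^2g_i/J .\label{sf}
\end{gather}
For any $f$, the three polarizations with $\sum s_ig_i\xi_i\eta_i=0$ travel on the cone of $G=C-z$. Comparing with (\ref{lame}), the unstrained state is stress-free with moduli $K,\mu$ if
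\begin{equation}\label{fit}
b=\frac{\mu(1-z)}{z},\qquad f'=-\frac{\mu}{2z(1-z)^2},\qquad
f''=\frac{K+\mu/2+\mu/z}{4(1-z)^6}
\end{equation}
at $\Delta=(1-z)^4$. I shall use two choices, both with $\mu>0$.

\begin{itemize}
\item The \emph{single-cone medium} has $f=-(\mu/z)\Delta/\sqrt{|\Delta|}$. The last term of (\ref{Qf}) vanishes identically, and $K=-\mu/2$.
\item The \emph{polynomial medium} has for $f$ a quadratic polynomial fixed by (\ref{fit}), with any $K>0$.
\end{itemize}
In both cases $f'<0$ for $\Delta<0$.

Now stretch the medium uniformly by $s_0$ along an axis $\tau$, and by $s$ in the other three directions, with
\[
s_0^2>z>s^2 .
\]
This is a real solution of (\ref{eq}). Its metric is
\begin{equation}\label{mink}
G=(s_0^2-z)\,d\tau^2-(z-s^2)\,d\mathbf x^2 ,
\end{equation}
which is that of Minkowski. The longitudinal and transverse stresses are
\[
p=b+2|f'|\,\frac{s_0(z-s^2)^3}{s^3}>0,\qquad
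\Sigma=b-2|f'|\,\frac{(s_0^2-z)(z-s^2)^2}{s_0s}.
\]

The construction of \cite{T} needs $\Sigma<0$. Here the stress can be strictly uniaxial. In the polynomial medium $f''>0$, so at fixed $s$ the value of $\Sigma$ decreases strictly from $b$ to $-\infty$ as $s_0$ grows from $\sqrt z$. Thus \emph{for any $K,\mu>0$ and any $s<\sqrt z$ there is exactly one $s_0>\sqrt z$ for which a pure traction produces the metric (\ref{mink}).}

In the single-cone medium $\Sigma=0$ means
\[
\left(1-z/s_0^2\right)\left(z/s^2-1\right)=(1-z)^2 .
\]
For instance $z=1/2$, $s_0^2=2$, $s^2=3/8$ is a solution.

In this last medium Lorentz invariance is exact. The equilibrium equation says that the graph of $\varphi$ is an extremal surface for the flat metric $d\varphi^2-z\,dx^2$ of $\mathbb R^8$. The uniaxial state is a four-plane $\Pi$. Every Poincar\'e transformation of $\Pi$ extends to an isometry of $\mathbb R^8$ that acts trivially on the orthogonal directions. It therefore maps extremal surfaces to extremal surfaces, at every order in the perturbation.

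\section{Closed expanding universe}

The remaining examples refer to the single-cone medium. Take a spherically symmetric deformation $\varphi=\rho(r)\,x/r$, and put
\[
\sqrt z\,r=a\cosh\chi,\qquad \rho=a\sinh\chi .
\]
If $d\omega^2$ is the metric of the unit three-sphere, then
\[
G=dt^2-a^2d\omega^2,\qquad dt^2=a^2d\chi^2-da^2 .
\]
This is a closed Robertson--Walker metric, a case which the equation of \cite{T} excluded.

The energy reduces to a multiple of $\int a^3\sqrt{a^2d\chi^2-da^2}$, in which $\chi$ is cyclic. With dots for $d/dt$ we get $a^5\dot\chi=a_m^4$, a constant. Therefore
\[
\dot a^2=(a_m/a)^8-1,\qquad a=a_m\left[\cosh4(\chi-\chi_m)\right]^{-1/4}.
\]
One finds
\[
\sqrt z\,\dot r=\sinh(4\chi_m-3\chi),\qquad \dot\rho=\cosh(4\chi_m-3\chi).
\]
So for $0<\chi<4\chi_m/3$ the solution is a real, orientation preserving deformation of a spherical shell. The universe expands up to the radius $a_m$ and then contracts. For $a\ll a_m$ the law is $a\propto t^{1/5}$, which differs from the Friedmann law for dust or radiation.

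\section{Plane waves and rotation symmetry about an axis}

Write the metric of $\Pi$ as $2dy^-dy^+-d\mathbf y^2$, where $\mathbf y$ has two components. The space orthogonal to $\Pi$ has signature $(+++-)$, so it contains two null vectors $n_1,n_2$ with scalar product one. Displace the points of $\Pi$ by
\[
\varepsilon\,\Psi(y^-,\mathbf y)\,n_1+\frac{(y^-)^2}{2\varepsilon}\,n_2 .
\]
Embeddings of this type are classical \cite{Col}. With $v=y^++y^-\Psi$ the induced metric and its wave operator are
\[
G=2\,dy^-dv-2\Psi\,(dy^-)^2-d\mathbf y^2,\qquad
\Box=2\partial_-\partial_v+2\Psi\partial_v^2-\nabla^2_{\mathbf y}.
\]
The eight coordinates of the surface are linear combinations of $y^-$, $v$, $\mathbf y$, $(y^-)^2$, $\Psi$ and $y^-\Psi$. They are all annihilated by $\Box$, which is the condition for an extremal surface, exactly when $\nabla^2_{\mathbf y}\Psi=0$. This is also Einstein's vacuum equation for $G$.

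For small $\varepsilon$, bounded $\mathbf y$ and $|y^-|\ll\varepsilon$ the surface is $C^1$-close to $\Pi$, so it is the graph of a real deformation. Hence every vacuum plane-fronted wave with parallel rays is locally an exact equilibrium state.

The static case goes the other way. If the deformation is stationary along $\tau$, so that $\varphi_{,\tau}$ is a constant vector, then $G_{\tau\tau}=|\varphi_{,\tau}|^2-z$ is constant. Rotation symmetry about the $\tau$ axis then gives no redshift, and the Schwarzschild solution is not obtained.

\section{Discussion}

The requirement of a common light cone turns out to be very restrictive. With no symmetry assumed, it leaves a finite number of constants in the energy. With isotropy it fixes the metric to be $C-z$. If it is imposed on the transverse waves alone, the metric keeps this form and the energy contains only functions of one variable. In both cases the Lorentzian signature needs no complex displacement, and it persists on an open set of strains.

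Some limitations should be kept in mind. The Lorentzian states are stationary points of the four-dimensional energy and not minima, as must happen for hyperbolic equations. The single-cone medium has a negative bulk modulus, and its stress diverges where the signature changes. The polynomial medium has neither defect. However, by (\ref{Qf}) its fourth polarization has its own characteristic equation,
\[
f'|\xi|^2+2\Delta f''\sum s_i^2g_i\xi_i^2=0 .
\]

The form $\sum g_i\eta_i^2$, which fixes the sign of the energy of a wave, is indefinite. Under traction it has signature $(+---)$. On the cone the vector $F\xi$ has norm $|\xi|^2+zg(\xi)=|\xi|^2>0$, and the three transverse polarizations are orthogonal to it. They therefore all have the same sign. In the single-cone medium the fourth polarization has the opposite one.

Finally, these media account for the causal structure of space-time and for some curved geometries, but I have not obtained Newtonian attraction from them. Theorem 1 shows that no other homogeneous energy $W(F)$ with a single cone remains to be tried. To reach general relativity one has to add something else, such as defects or higher derivatives of the deformation.

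\end{document}
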